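\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The centerflat conjecture for high-dimensional\\ convex bodies and log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bukh, Matou\v{s}ek and Nivasch conjectured that every probability measure on $\R^n$ admits a $k$-dimensional flat such that each half-space containing it has measure at least $\frac{k+1}{n+k+1}$. We prove this for all log-concave measures, and hence for all convex bodies, for every $k$, once $n$ exceeds an absolute constant. The flat can be chosen through the barycenter.

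In fact, convexity yields more than the conjecture asks for. In codimension $\alpha n$ one can guarantee measure $\frac12-O(\alpha^{3/2})$ as $n\to\infty$, and the exponent $3/2$ is optimal among log-concave measures. In fixed codimension, the distance to $\frac12$ decays faster than any power of $n$. Finally, the constant $1/e$ in Gr\"unbaum's inequality is improved by $k$-flats exactly when $k$ is proportional to $n$.
\end{abstract}

\tableofcontents

{\renewcommand\thefootnote{}\footnote{Keywords: centerflat conjecture, half-space depth, Gr\"unbaum's inequality, log-concave measures, cumulants.}\addtocounter{footnote}{-1}}

\section{Introduction}
Let $\mu$ be a Borel probability measure on $\R^n$ and let $A\subset\R^n$ be a $k$-flat, that is, an affine subspace of dimension $k$. The \emph{depth} of $A$ is
\[
\depth_\mu(A)=\inf\{\mu(H): H\text{ is a closed half-space and } A\subset H\}.
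\]
Rado's theorem \cite{Rado} provides a point of depth at least $\frac1{n+1}$. Convexity allows one to do much better. By Gr\"unbaum's inequality \cite{Gr} and its functional form \cite[Lemma 5.4]{LV}, if $\mu$ has a log-concave density, for instance if it is uniform on a convex body, then its barycenter $g_\mu$ satisfies
\begin{equation}\label{eq:grunbaum}
\depth_\mu(\{g_\mu\})\geq \frac1e .
\end{equation}

A larger flat lies in fewer half-spaces, so one expects the depth to grow with $k$, up to the value $\frac12$ for hyperplanes. The \emph{centerflat conjecture} of B. Bukh, J. Matou\v{s}ek and G. Nivasch \cite{BMN} (see also \cite{BN,MP}) asserts that, for every $\mu$ and every $0\leq k\leq n-1$, some $k$-flat $A$ satisfies
\begin{equation}\label{eq:conj}
\depth_\mu(A)\geq\frac{k+1}{n+k+1}.
\end{equation}
This is Rado's theorem for $k=0$, it is trivial for $k=n-1$, and it was proved in \cite{BMN} for $k=n-2$. For the other values of $k$, A. Magazinov and A. P\'or \cite{MP} obtained the depth $\frac1{m+1}+\frac1{3(m+1)^3}$, where $m=n-k$ is the codimension. When $m$ is fixed, a theorem of B. Klartag \cite{K10} gives depth $\frac12-o(1)$ as $n\to\infty$.

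For log-concave measures, \eqref{eq:grunbaum} implies \eqref{eq:conj} as long as $k+1\leq n/(e-1)$. The difficulty lies in the remaining range, where the conjecture asks for depth at least $\frac12-\tau(n,m)$, with
\begin{equation}\label{eq:tau}
\tau(n,m)=\frac{m-1}{2(2n-m+1)}.
\end{equation}
Thus, all hyperplanes through the flat must bisect $\mu$ with an error of order $m/n$. The usual concentration argument behind the central limit theorem for convex bodies \cite{K07} produces errors of order $\sqrt{m/n}$ at best. The rate $1/n$ is available for a single random direction, by the work of S. Bobkov, G. Chistyakov and F. G\"otze \cite{BCG20} (up to a logarithm) and of Klartag \cite{K26}. Here, however, every direction of a subspace has to be controlled at once. Our main result is the following. Throughout, log-concave measures are assumed to have a density.

\begin{thm}\label{t:main}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, let $\mu$ be a log-concave probability measure on $\R^n$, and let $0\leq k\leq n-1$. Then, there exists a $k$-flat $A$ through the barycenter of $\mu$ such that
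\[
\depth_\mu(A)\geq \frac{k+1}{n+k+1}.
\]
\end{thm}

\noindent Our proof gives no explicit value for $n_0$, and we make no claim about measures that are not log-concave.

Theorem~\ref{t:main} follows from stronger estimates. To state them, we set
\[
\Delta(n,m)=\sup_\mu\,\inf_{A}\Big(\frac12-\depth_\mu(A)\Big),
\]
where $\mu$ ranges over the log-concave probability measures on $\R^n$ and $A$ over the flats of codimension $m$. We write $\Delta_0(n,m)$ for the same quantity when $A$ is required to contain $g_\mu$. Then, $\Delta\leq\Delta_0\leq\frac12-\frac1e$. The letters $c,C,C_1,\dots$ denote positive absolute constants, and a subscript such as $C_J$ or $c_\varepsilon$ indicates a dependence on that parameter.

\begin{thm}\label{t:small}
For all $n\geq3$ and $1\leq m\leq n$, one has
\begin{equation}\label{eq:small}
\Delta_0(n,m)\leq C\Big(\frac mn\Big)^{3/2}\log^3\Big(\frac{en}m\Big)+C\,\frac{\sqrt m\,\log^4n}{n}.
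\end{equation}
Moreover, for every integer $r\geq1$, every $n$ large enough in terms of $r$, and every $m\leq n^{1/(60r)}$,
\begin{equation}\label{eq:tiny}
\Delta_0(n,m)\leq 10\,n^{-r}.
\end{equation}
\end{thm}

When $m$ is proportional to $n$, absolute constants matter, and we reduce the problem to the real line. Recall that a random vector is \emph{isotropic} if it has mean zero and identity covariance. For $\alpha\in[0,1)$, define
\[
\omega(\alpha)=\sup_Y\Big|\Prob\big(\sqrt\alpha\,Y+\sqrt{1-\alpha}\,Z\geq0\big)-\frac12\Big|,
\]
where $Y$ ranges over the isotropic log-concave random variables, and $Z$ is a standard Gaussian variable independent of $Y$.

\begin{thm}\label{t:prop}
Along any sequence of pairs $(n,m)$ with $n\to\infty$ and $m/n\to\alpha\in[0,1)$,
\[
\limsup\Delta_0(n,m)\leq\omega(\alpha).
\]
Furthermore,
\begin{equation}\label{eq:omega}
\omega(\alpha)\leq\frac{\alpha}{8(1-\alpha)},\qquad \omega(\alpha)\leq C\alpha^{3/2},\qquad \omega(\alpha)<\frac12-\frac1e .
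\end{equation}
\end{thm}

The last inequality says that flats of dimension $\rho n$ beat Gr\"unbaum's constant by a fixed amount, for every $\rho>0$. Our final result shows that a linear dimension is needed for this, and that the exponent $3/2$ cannot be raised.

\begin{thm}\label{t:optimal}
\begin{enumerate}
\item If $\mu$ is uniform on a simplex in $\R^n$, then every $k$-flat $A$ satisfies
\[
\depth_\mu(A)\leq\Big(\frac n{n+1}\Big)^n+2\Big(\frac{k+4}n\Big)^{1/3}.
\]
\item For every $\varepsilon>0$, if $n\to\infty$ and $m/n\to\alpha\in(0,\frac12]$, then
\[
\liminf\Delta(n,m)\geq c_\varepsilon\,\alpha^{3/2+\varepsilon}.
\]
\end{enumerate}
\end{thm}

The idea behind Theorem~\ref{t:prop} is that the marginal of $\mu$ in a typical direction is not only almost Gaussian. It is also almost independent of the marginal in \emph{every} orthogonal direction. Consequently, each marginal on a random subspace of dimension $\alpha n$ contains an independent Gaussian summand of variance about $1-\alpha$.

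The one-dimensional estimates are collected in Section~\ref{sec:one}. Section~\ref{sec:high} establishes the independence statement and Theorem~\ref{t:prop}. We prove Theorem~\ref{t:small} in Section~\ref{sec:small} and deduce Theorem~\ref{t:main} in Section~\ref{sec:main}. Section~\ref{sec:opt} contains the examples for Theorem~\ref{t:optimal}.

\section{One dimensional results}\label{sec:one}
We use the following standard facts without further comment; see \cite{BGVV}. Linear images of log-concave random vectors, and sums of independent ones, are log-concave. An isotropic log-concave random variable $Y$ has a density bounded by $1$ and satisfies $\Prob(|Y|\geq t)\leq Ce^{-ct}$. The laws of these variables form a weakly compact set, on which every moment is continuous. We write $\Phi$ for the standard Gaussian distribution function.

\begin{lem}\label{l:omega}
The three inequalities in \eqref{eq:omega} hold.
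\end{lem}
\begin{proof}
Let $\beta=\sqrt{\alpha/(1-\alpha)}$ and $W=\sqrt\alpha\,Y+\sqrt{1-\alpha}\,Z$, so that $\Prob(W\geq0)=\E\,\Phi(\beta Y)$. Consider
\[
\psi(s)=\frac{s}{\sqrt{2\pi}}-\Phi(s)+\frac12 .
\]
Then, $\psi(0)=\psi'(0)=0$ and $|\psi''(s)|=|s|\Phi'(s)\leq\min\{\frac14,|s|\}$. Since $\E Y=0$,
\[
\Big|\Prob(W\geq0)-\frac12\Big|=|\E\,\psi(\beta Y)|\leq\min\Big\{\frac{\beta^2}8,\frac{\beta^3}6\,\E|Y|^3\Big\}.
\]
This gives the first inequality, and the second one for $\alpha\leq\frac12$. For larger $\alpha$, the second one is trivial.

For the third, we use the proof of Gr\"unbaum's inequality through Jensen's inequality, together with its equality case, from \cite[Lemma 2.1]{FLLMT}. The distribution function $\Psi$ of $W$ is positive and log-concave on $\R$, and $\Psi(W)$ is uniform on $(0,1)$. Hence,
\[
\log\Psi(0)=\log\Psi(\E W)\geq\E\log\Psi(W)=-1 .
\]
As $W$ has full support, equality would force $\log\Psi$ to be affine on $\R$. This is impossible for a non-constant function that is bounded above. Arguing also with $-W$, we get $|\Prob(W\geq0)-\frac12|<\frac12-\frac1e$. Finally, the supremum defining $\omega(\alpha)$ is attained, by compactness.
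\end{proof}

Depth is affinely invariant. Therefore, we always take $\mu$ to be the law of an isotropic log-concave random vector $X$ in $\R^n$, and we set
\[
F(\theta)=\frac12\,\E\operatorname{sign}\ip\theta X .
\]
The function $F$ is odd and $0$-homogeneous, and $F(\theta)=\Prob(\ip\theta X\geq0)-\frac12$ for $\theta\neq0$. For every non-zero linear subspace $E$,
\begin{equation}\label{eq:depthF}
\depth_\mu(E^\perp)=\frac12-\max_{\theta\in E\cap\s^{n-1}}|F(\theta)| .
\end{equation}
Our task is thus to find large subspaces on which $F$ is small.

\begin{lem}\label{l:holder}
For $\theta,\theta'\in\s^{n-1}$, one has $|F(\theta)-F(\theta')|\leq3\sqrt{|\theta-\theta'|}$.
\end{lem}
\begin{proof}
Let $s>0$. If $\ip\theta X$ and $\ip{\theta'}X$ have different signs, then $|\ip\theta X|\leq s$ or $|\ip{\theta-\theta'}X|\geq s$. This has probability at most $2s+|\theta-\theta'|/s$. Take $s=\sqrt{|\theta-\theta'|}$.
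\end{proof}

\section{Results in higher dimensions}\label{sec:high}
\subsection{Tools}
Let $n\geq3$, and let $X$ be isotropic and log-concave in $\R^n$. We rely on two deep theorems. The first is Klartag's bound \cite{K23} on the Poincar\'e constant: for all locally Lipschitz $u$,
\begin{equation}\label{eq:poincare}
\Var u(X)\leq P\,\E|\nabla u(X)|^2,\qquad\text{where } 1\leq P\leq C\log n .
\end{equation}
It is now known that $P\leq C$ \cite{BKL,BK}, but we do not need this. The second is the slicing theorem of B. Klartag and J. Lehec \cite{KL}:
\begin{equation}\label{eq:slicing}
\text{the density of $X$ is bounded by $C^n$.}
\end{equation}
Isotropy gives $\Var\ip yX=|y|^2$, and \eqref{eq:poincare} gives $\Var\ip{BX}X\leq4P\|B\|_\HS^2$ for symmetric matrices $B$. By duality, for every function $u$,
\begin{equation}\label{eq:dual}
\begin{split}
\big|\E[X\,u(X)]\big|&\leq\sqrt{\Var u(X)},\\
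\big\|\E[(X\otimes X-I)\,u(X)]\big\|_\HS&\leq2\sqrt P\,\|u(X)\|_2 .
\end{split}
\end{equation}

Let $G,G'$ be independent standard Gaussian vectors in $\R^n$. Besides the Gaussian Poincar\'e and concentration inequalities, we use the following facts.
\begin{enumerate}
\item[(G1)] (Pisier \cite{Pis}.) If $w$ is a smooth map from $\R^n$ to a finite-dimensional normed space, with derivatives of polynomial growth, and $p\geq1$, then
\[
\|w(G)-\E w(G)\|_p\leq\frac\pi2\Big\|\sum_iG_i'\,\partial_iw(G)\Big\|_p .
\]
\item[(G2)] (Matrix Khintchine inequality \cite[Theorem 4.1.1]{Tropp}.) For $d_1\times d_2$ matrices $M_i$,
\[
\E\Big\|\sum_iG_iM_i\Big\|_\op\leq\sqrt{2\log(d_1+d_2)}\,\max\Big\{\Big\|\sum_iM_iM_i^*\Big\|_\op,\Big\|\sum_iM_i^*M_i\Big\|_\op\Big\}^{1/2}.
\]
\item[(G3)] (Gordon \cite{Gordon}.) If $\Gamma$ is a $k\times n$ standard Gaussian matrix and $\mathcal B\subset\s^{n-1}$ is closed and non-empty, then
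\[
\E\min_{\theta\in\mathcal B}|\Gamma\theta|\geq\frac k{\sqrt{k+1}}-\E\max_{\theta\in\mathcal B}\ip G\theta .
\]
\item[(G4)] (See \cite{DS}.) For $M\leq N$, the singular values of an $N\times M$ standard Gaussian matrix are all within $\sqrt M+t$ of $\sqrt N$, with probability at least $1-2e^{-t^2/2}$.
\end{enumerate}

\subsection{A typical marginal is independent of all orthogonal ones}
Let $\Lambda(\theta)=\log\E e^{\ip\theta X}$, and let $\kappa_j=\nabla^j\Lambda(0)$ be the $j$-th cumulant tensor, viewed as a symmetric $j$-linear form. For $x\in\R^n$, put
\[
\|x\|_{(j)}=\max_{|y_2|=\dots=|y_j|=1}|\kappa_j(x,y_2,\dots,y_j)| .
\]
The next proof uses the link between cumulants, Appell polynomials and the Poincar\'e inequality, which also appears in the recent work on the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL,BK}.

\begin{lem}\label{l:cumulant}
For $j\geq1$, one has $\E\|G\|_{(j+2)}\leq C_j(\log n)^{(j+2)/2}$.
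\end{lem}
\begin{proof}
Define the symmetric Appell tensors $A_j(x)$ by the expansion, for small $\theta$,
\begin{equation}\label{eq:appell}
e^{\ip\theta x-\Lambda(\theta)}=\sum_{j\geq0}\frac{\ip{A_j(x)}{\theta^{\otimes j}}}{j!}.
\end{equation}
Then, $A_0=1$ and $\E A_j(X)=0$ for $j\geq1$. Also, for a symmetric $j$-tensor $B$, one has $\partial_i\ip{A_j}B=j\ip{A_{j-1}}{B(e_i,\cdot)}$. Applying \eqref{eq:poincare} $j$ times, we obtain
\begin{equation}\label{eq:appell_bound}
\|\ip{A_j(X)}B\|_2\leq j!\,P^{j/2}\|B\|_\HS .
\end{equation}

Let $K_j:(\R^n)^{\otimes j}\to\R^n$ and $L_j:(\R^n)^{\otimes j}\to(\R^n)^{\otimes2}$ be the contractions with $\kappa_{j+1}$ and $\kappa_{j+2}$, respectively. Put $x=X$ in \eqref{eq:appell}, multiply by $X$ or by $X\otimes X$, and take expectations. The left-hand sides become $\nabla\Lambda$ and $\nabla^2\Lambda+\nabla\Lambda\otimes\nabla\Lambda$. Comparing coefficients gives, for $j\geq 1$ and symmetric $B$,
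\begin{align*}
K_jB&=\E[X\ip{A_j(X)}B],\\
L_jB&=\E[(X\otimes X-I)\ip{A_j(X)}B]-\sum_{a=1}^{j-1}\binom ja(K_a\otimes K_{j-a})B .
\end{align*}
Both operators see only the symmetrization of their argument. Hence, \eqref{eq:dual} and \eqref{eq:appell_bound} yield $\|K_j\|_\op\leq j!\,P^{j/2}$, and then $\|L_j\|_\op\leq C_jP^{(j+1)/2}$.

Now, let $M_i:(\R^n)^{\otimes j}\to\R^n$ be the contraction with $\kappa_{j+2}(e_i,\cdot)$. By the symmetry of $\kappa_{j+2}$,
\[
\sum_i|M_iB|^2=\|L_jB\|_\HS^2\qquad\text{and}\qquad\sum_i\|M_i^*y\|_\HS^2=\|K_{j+1}^*y\|_\HS^2 .
\]
Since $\|G\|_{(j+2)}\leq\|\sum_iG_iM_i\|_\op$, the claim follows from (G2).
\end{proof}

We denote by $\sigma$ the uniform probability measure on the sphere.

\begin{prop}\label{p:indep}
To each isotropic log-concave vector $X$ in $\R^n$ one can associate a set $\mathcal G(X)\subset\s^{n-1}$ so that the following holds along any sequence of such vectors with $n\to\infty$.
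\begin{enumerate}
\item $\sigma(\mathcal G(X))\to1$.
\item Suppose $x\in\mathcal G(X)$, $v$ is a unit vector orthogonal to $x$, and $\ip vX\to V$ in law. Then, $(\ip xX,\ip vX)\to(Z,V)$ in law, where $Z$ is a standard Gaussian variable independent of $V$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{l:cumulant} and polar coordinates, $\int\|x\|_{(j)}\,d\sigma(x)\leq C_j(\log n)^{j/2}/\sqrt n$ for $j\geq3$. Set
\[
\mathcal G(X)=\big\{x\in\s^{n-1}:\|x\|_{(j)}\leq n^{-1/4}\text{ for }3\leq j\leq j_n\big\}.
\]
If $j_n\to\infty$ slowly enough, Markov's inequality gives the first claim, uniformly in $X$.

For the second, note that the pair $(\ip xX,\ip vX)$ is isotropic. Each of its joint cumulants of order at least three that involves the first coordinate tends to $0$. The cumulants of the second coordinate tend to those of $V$. Thus, all joint moments converge to those of $(Z,V)$. This law has exponential tails, so it is determined by its moments.
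\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prop}]
In view of Lemma~\ref{l:omega}, only the first assertion remains. Suppose it fails. By \eqref{eq:depthF}, there are $\varepsilon>0$, a subsequence, and vectors $X$ such that every $m$-dimensional subspace meets the closed, symmetric set
\[
\mathcal B=\{\theta\in\s^{n-1}:|F(\theta)|\geq\omega(\alpha)+\varepsilon\}.
\]
We claim that
\begin{equation}\label{eq:angle}
t_0:=\limsup\ \sup_{x\in\mathcal G(X)}\ \max_{\theta\in\mathcal B}\ip x\theta<\sqrt{1-\alpha}.
\end{equation}
Otherwise, along a further subsequence, there are $x\in\mathcal G(X)$ and $\theta\in\mathcal B$ with $\ip x\theta\to\sqrt{1-s}$ for some $s\in[0,\alpha]$. Write $\theta=\ip x\theta x+\sqrt{1-\ip x\theta^2}\,v$, with $v$ a unit vector orthogonal to $x$. By compactness, we may assume that $\ip vX$ converges in law to an isotropic log-concave variable $V$. Proposition~\ref{p:indep} then shows that $\ip\theta X$ converges in law to $\sqrt s\,V+\sqrt{1-s}\,Z$.

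This limit has the law of $\sqrt\alpha\,Y+\sqrt{1-\alpha}\,Z$ for an isotropic log-concave $Y$. Indeed, this is clear if $\alpha=0$, and otherwise we take $Y=\sqrt{s/\alpha}\,V+\sqrt{1-s/\alpha}\,Z'$, with $Z'$ another independent standard Gaussian variable. As the limit has no atoms, $\lim|F(\theta)|\leq\omega(\alpha)$. This contradicts $\theta\in\mathcal B$ and proves \eqref{eq:angle}.

Since $\sigma(\mathcal G(X))\to1$, it follows that $\E\max_{\theta\in\mathcal B}\ip G\theta\leq(t_0+o(1))\sqrt n$. Apply (G3) with $k=n-m=(1-\alpha+o(1))n$. By \eqref{eq:angle}, the right-hand side in (G3) is eventually positive. Hence, with positive probability, the $m$-dimensional subspace $\ker\Gamma$ misses $\mathcal B$, which is a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{t:small}}\label{sec:small}
\subsection{Small imbalance: preparation}
We first pass from a tail bound for $F(G)$ to a bound on a whole subspace. This is the net argument from Milman's proof of Dvoretzky's theorem, with a polynomial correction allowed.

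\begin{lem}\label{l:net}
Let $1\leq M\leq n/100$ and $0<\delta\leq\frac12$. Let $Q$ be a polynomial on $\R^n$ of degree at most $1/(4\delta)$, possibly zero, such that
\[
\Prob(|F(G)-Q(G)|>\delta)\leq\delta^{6M}.
\]
Then, there is an injective linear map $\Gamma:\R^M\to\R^n$ with $|F(\Gamma a)-Q(\Gamma a)|\leq10\delta$ for all $a\in\s^{M-1}$.
\end{lem}
\begin{proof}
Fix a $\delta^2$-net of $\s^{M-1}$ with at most $(3/\delta^2)^M$ points, and let $\Gamma$ be an $n\times M$ standard Gaussian matrix. With probability at least $1-(3\delta^4)^M>\frac12$, we have $|F(\Gamma b)-Q(\Gamma b)|\leq\delta$ at every point $b$ of the net. By (G4), with probability greater than $\frac12$, the singular values of $\Gamma$ lie in $[\frac12\sqrt n,\frac32\sqrt n]$. Fix $\Gamma$ with both properties.

Let $a\in\s^{M-1}$, and let $b$ be a point of the net with $|a-b|\leq\delta^2$. The normalizations of $\Gamma a$ and $\Gamma b$ differ by at most $6\delta^2$, so $|F(\Gamma a)-F(\Gamma b)|\leq8\delta$ by Lemma~\ref{l:holder}. Let $S$ be the maximum of $|Q\circ\Gamma|$ on $\s^{M-1}$. Bernstein's inequality for trigonometric polynomials, applied on a great circle, gives $|Q(\Gamma a)-Q(\Gamma b)|\leq S\delta/2$. Since $|Q(\Gamma b)|\leq1$, we get $S\leq1+S/4$, and so $S\leq2$. Adding the three errors completes the proof.
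\end{proof}

Next, we remove the high frequencies of the sign function. Set $\xi=G/\sqrt n$ and, for $T\geq1$,
\[
h_T(s)=\frac1\pi\int_0^T\frac{\sin ts}t\,dt,\qquad F_T(\theta)=\E\,h_T(\ip\theta X).
\]
The function $h_T$ is odd, and $|h_T^{(j)}|\leq T^j$ for all $j\geq1$.

\begin{lem}\label{l:cutoff}
There is $C_1\geq1$ such that, for every even $p\geq2$, every $1\leq q\leq n/p$, and $T=C_1\sqrt q$,
\[
\|F(\xi)-F_T(\xi)\|_p\leq e^{-q}.
\]
\end{lem}
\begin{proof}
Let $\varphi$ be the characteristic function of $X$. As $T\to\infty$, $h_T$ converges boundedly to $\frac12\operatorname{sign}$. Therefore,
\begin{equation}\label{eq:tail}
|F(\theta)-F_T(\theta)|\leq\int_T^\infty|\varphi(t\theta)|\,\frac{dt}t .
\end{equation}
Let $X_1,\dots,X_p$ be independent copies of $X$. The vector $Y=(X_1-X_2+\dots-X_p)/\sqrt p$ is isotropic and log-concave, and integrating first in $\xi$ gives
\[
\E|\varphi(t\xi)|^p=\mathcal L\Big(\frac{pt^2}{2n}\Big),\qquad\text{where }\mathcal L(\lambda)=\E e^{-\lambda|Y|^2}.
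\]
By \eqref{eq:slicing}, $\mathcal L(\lambda)\leq(\lambda_0/\lambda)^{n/2}$ for an absolute constant $\lambda_0$. For $\lambda\leq e\lambda_0$, Jensen's inequality yields $\mathcal L(\lambda)\leq\mathcal L(e\lambda_0)^{\lambda/(e\lambda_0)}\leq e^{-n\lambda/(2e\lambda_0)}$. Together, these bounds give $\mathcal L(\lambda)\leq(1+\lambda/(e\lambda_0))^{-n/2}$ for all $\lambda>0$. Since $(1+a/q)^q$ increases with $q$ for $a>0$,
\[
\|\varphi(t\xi)\|_p\leq\Big(1+\frac{cpt^2}n\Big)^{-n/(2p)}\leq\Big(1+\frac{ct^2}q\Big)^{-q/2}\leq\Big(\frac q{ct^2}\Big)^{q/2}.
\]
By \eqref{eq:tail} and Minkowski's inequality, the norm in the statement is at most $(q/(cT^2))^{q/2}$. It remains to choose $C_1\geq e/\sqrt c$.
\end{proof}

We now show that $F_T$ almost vanishes to second order at a typical point. The first two bounds below follow the second order concentration method of \cite{BCG17,BCG20}. The bound on the operator norm of the Hessian is what leads to the exponent $3/2$.

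\begin{lem}\label{l:derivatives}
For $T\geq1$,
\[
n\,\E|F_T(\xi)|+\sqrt n\,\E|\nabla F_T(\xi)|+\sqrt n\,\E\|\nabla^2F_T(\xi)\|_\op\leq CT^5\log n .
\]
\end{lem}
\begin{proof}
Let $h$ be either $h_T$ or $h_T''/T^2$. In both cases, $h$ is odd and $|h^{(j)}|\leq T^j$ for $j\geq1$. Put $f(\theta)=\E h(\ip\theta X)$. Then, $\nabla^2f=H+aI$, where
\[
H(\theta)=\E[(X\otimes X-I)\,h''(\ip\theta X)]\qquad\text{and}\qquad a(\theta)=\E h''(\ip\theta X).
\]
The functions $f$, $H$ and $a$ are odd, so they have mean zero at $\xi$. By \eqref{eq:dual}, $\|H\|_\HS\leq2\sqrt P\,T^2$ and $|\nabla a|\leq T^3$. The Gaussian Poincar\'e inequality gives $\E a(\xi)^2\leq T^6/n$, whence $\E\|\nabla^2f(\xi)\|_\HS^2\leq10PT^6$.

Next, $\E\nabla f(\xi)=\E[X\,u(X)]$, where $u(x)=\E h'(|x|Z/\sqrt n)$ is $(T^2/\sqrt n)$-Lipschitz. By \eqref{eq:dual} and \eqref{eq:poincare}, $|\E\nabla f(\xi)|^2\leq PT^4/n$. Two more applications of the Gaussian Poincar\'e inequality give
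\begin{equation}\label{eq:L2}
\E|\nabla f(\xi)|^2\leq\frac{11PT^6}n\qquad\text{and}\qquad\E f(\xi)^2\leq\frac{11PT^6}{n^2}.
\end{equation}

From now on, $h=h_T$ and $f=F_T$. The other case of \eqref{eq:L2} reads $\E|\nabla a(\xi)|^2\leq11PT^{10}/n$. For a unit vector $y$, the matrix with columns $(\partial_iH)y$ equals
\[
\E\big[(X\otimes X-I)\ip Xy\,h'''(\ip\theta X)\big]+\ip{\nabla a}yI-y(\nabla a)^* .
\]
By \eqref{eq:dual}, its Hilbert--Schmidt norm is at most $2\sqrt P\,T^3+2\sqrt n\,|\nabla a|$. As the matrices $\partial_iH$ are symmetric, the same quantity bounds $\|\sum_i(\partial_iH)^2\|_\op^{1/2}$. Hence, by (G1) and (G2),
\[
\E\|H(\xi)\|_\op\leq C\sqrt{\frac{\log n}n}\;\E\big(\sqrt P\,T^3+\sqrt n\,|\nabla a(\xi)|\big)\leq CT^5\sqrt{\frac{P\log n}n}.
\]
Combining this with \eqref{eq:L2}, the bound on $\E a(\xi)^2$, and $P\leq C\log n$ proves the lemma.
\end{proof}

\subsection{Small imbalance: the case of arbitrary codimension}
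\begin{proof}[Proof of \eqref{eq:small}]
Let $N=n/m$. By enlarging $C$, we may assume that $N$ exceeds a large absolute constant. Let $p$ be the least even integer with $p\geq10m\log N$, let $q=3\log N$, and let $T=C_1\sqrt q$. Then, $q\leq n/p$. By Lemma~\ref{l:cutoff} and Markov's inequality,
\begin{equation}\label{eq:high}
\Prob\big(|F(\xi)-F_T(\xi)|>N^{-3/2}\big)\leq e^{-p}.
\end{equation}

Let $D=CT^5\log n$, with $C$ large. By Lemma~\ref{l:derivatives}, $\xi$ belongs with probability at least $\frac12$ to the closed set
\[
\mathcal S=\big\{y:\ |F_T(y)|\leq D/n,\ \ |\nabla F_T(y)|\leq D/\sqrt n,\ \ \|\nabla^2F_T(y)\|_\op\leq D/\sqrt n\big\}.
\]
Set $\rho=\sqrt{2p/n}\in[n^{-1/2},\sqrt2]$. By Gaussian concentration, with probability at least $1-e^{-p}$ we can write $\xi=y+v$, with $y\in\mathcal S$ and $|v|\leq\rho$. At every point, the third derivative of $F_T$ along $v$ is at most $T^3\,\E|\ip vX|^3\leq CT^3\rho^3$ in absolute value. On this event, Taylor's formula at $y$ therefore gives
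\[
|F_T(\xi)|\leq\frac Dn+\frac{D(\rho+\rho^2)}{\sqrt n}+CT^3\rho^3\leq C\,\frac{\sqrt m\log^4n}n+CN^{-3/2}\log^3N .
\]
Let $\delta$ be the right-hand side plus $N^{-3/2}$. We may assume $\delta\leq\frac12$. Recalling \eqref{eq:high} and $F(G)=F(\xi)$, we obtain
\[
\Prob(|F(G)|>\delta)\leq2e^{-p}\leq N^{-9m}\leq\delta^{6m}.
\]
Lemma~\ref{l:net}, with $Q=0$ and $M=m$, provides an $m$-dimensional subspace on which $|F|\leq10\delta$. We conclude by \eqref{eq:depthF}.
\end{proof}

\subsection{Small imbalance: the case of very small codimension}
The bound \eqref{eq:small} is too weak for Theorem~\ref{t:main} when $m$ is at most a power of $\log n$. In that range, we approximate $F$ by an odd polynomial and cancel the polynomial with the Borsuk--Ulam theorem. The latter device is well known; see \textit{e.g.} \cite{DK}.

\begin{proof}[Proof of \eqref{eq:tiny}]
Throughout, $n$ is large in terms of $r$. Let $J=10r$, let $p$ be the largest even integer with $p\leq n^{1/4}$, let $q=(r+1)\log n$, and let $T=C_1\sqrt q$. Set $u(y)=F_T(y/\sqrt n)$. By Lemma~\ref{l:cutoff}, $\|F(G)-u(G)\|_p\leq n^{-r-1}$.

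Let $X'$ be an independent copy of $X$. Conditioning on $X'$, we find $\E|\ip X{X'}|^J\leq C_J\E|X'|^J\leq C_Jn^{J/2}$. Hence, at every point $y$,
\[
\|\nabla^Ju(y)\|_\HS^2=n^{-J}\big\|\E\big[X^{\otimes J}h_T^{(J)}(\ip yX/\sqrt n)\big]\big\|_\HS^2\leq n^{-J}T^{2J}\,\E|\ip X{X'}|^J\leq C_JT^{2J}n^{-J/2}.
\]
Let $Q$ be the orthogonal projection of $u$, in the Gaussian $L^2$ space, onto the polynomials of degree less than $J$. Then, $Q$ is odd, and Gaussian integration by parts gives $\E\nabla^j(u-Q)(G)=0$ for $0\leq j<J$. For maps $w$ with values in a Euclidean space, (G1) implies
\[
\|w(G)-\E w(G)\|_p\leq C\sqrt p\,\big\|\,\|\nabla w(G)\|_\HS\big\|_p .
\]
Applying this $J$ times, we get
\[
\|u(G)-Q(G)\|_p\leq C_J\big(\sqrt p\,Tn^{-1/4}\big)^J\leq C_JT^Jn^{-5r/4}.
\]
Thus, $\|F(G)-Q(G)\|_p\leq n^{-r}/e$, and so $\Prob(|F(G)-Q(G)|>n^{-r})\leq e^{-p}$.

Set $L=(m+1)^J+1$ and $M=Lm$. Since $m\leq n^{1/(60r)}$, we have $M\leq(m+1)^{J+1}\leq n^{1/5}$, and therefore $e^{-p}\leq n^{-6rM}$. Lemma~\ref{l:net} gives an injective linear map $\Gamma:\R^L\otimes\R^m\to\R^n$ such that $|F\circ\Gamma-Q\circ\Gamma|\leq10n^{-r}$ on the unit sphere.

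To each $\zeta\in\s^{L-1}$, associate the polynomial $y\mapsto Q(\Gamma(\zeta\otimes y))$ on $\R^m$. This defines an odd, continuous map from $\s^{L-1}$ into a vector space of dimension at most $(m+1)^J=L-1$. By the Borsuk--Ulam theorem, it vanishes at some $\zeta$. Then, $|F|\leq10n^{-r}$ on the $m$-dimensional subspace $\Gamma(\zeta\otimes\R^m)$, as required.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{sec:main}
Let $m=n-k$. By \eqref{eq:depthF}, Lemma~\ref{l:holder} and compactness, there is a deepest flat among those of codimension $m$ through the barycenter. It therefore suffices to show that $\Delta_0(n,m)\leq\tau(n,m)$ for all $m$ when $n$ is large, where $\tau$ is given by \eqref{eq:tau}. Note that $\tau(n,m)\geq m/(8n)$ for $m\geq2$. Choose $\alpha_0\in(0,\frac12)$ so small that the first term in \eqref{eq:small} is at most $m/(16n)$ whenever $m\leq\alpha_0n$. There are five cases.
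\begin{enumerate}
\item If $m=1$, then the odd, continuous function $F$ has a zero on the sphere, so $\Delta_0(n,1)=0$.
\item If $2\leq m\leq n^{1/120}$, then \eqref{eq:tiny} with $r=2$ gives $\Delta_0(n,m)\leq10n^{-2}\leq m/(8n)$ for large $n$.
\item If $n^{1/120}\leq m\leq\alpha_0n$, then the second term in \eqref{eq:small} is also at most $m/(16n)$ for large $n$.
\item Suppose the inequality fails for infinitely many $n$, with $\alpha_0n\leq m\leq n/2$. Pass to a subsequence along which $m/n\to\alpha\in[\alpha_0,\frac12]$. By Theorem~\ref{t:prop},
\[
\limsup\Delta_0(n,m)\leq\frac{\alpha}{8(1-\alpha)}<\frac\alpha{2(2-\alpha)}=\lim\tau(n,m),
\]
where the strict inequality holds because $0<\alpha<\frac23$. This is a contradiction.
\item If $m\geq n/2$ and $n\geq13$, then $\frac{k+1}{n+k+1}\leq\frac{n+2}{3n+2}<\frac1e$. By \eqref{eq:grunbaum}, every $k$-flat through the barycenter is deep enough.\qed
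\end{enumerate}

\section{The proof of Theorem~\ref{t:optimal}}\label{sec:opt}
\subsection{Optimality: flats of sublinear dimension}
We may assume that $k+4<n$ and that $X$ is uniform on an isotropic regular simplex. The unit vectors $u_0,\dots,u_n$ pointing to its vertices satisfy
\[
\sum_iu_i\otimes u_i=\frac{n+1}nI\qquad\text{and}\qquad\Prob(\ip{u_i}X\geq0)=\Big(\frac n{n+1}\Big)^n .
\]
Write $A=z+W$, where $W$ is a linear subspace and $z\in W^\perp$. If $|z|\geq2$, then Chebyshev's inequality shows that the half-space $\{x:\ip xz\geq|z|^2\}\supset A$ has measure at most $\frac14$, and we are done.

Otherwise, let $w_i$ be the orthogonal projection of $u_i$ onto $W$. By averaging, some index $i$ satisfies
\[
|w_i|^2+\ip{u_i}z^2\leq\eta:=\frac{k+4}n .
\]
The vector $\theta=u_i-w_i$ is non-zero and orthogonal to $W$. Moreover, $\ip\theta{X-z}=\ip{u_i}X-R$, where $R=\ip{w_i}X+\ip{u_i}z$ has $\E R^2\leq\eta$. Consequently,
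\[
\depth_\mu(A)\leq\Prob\big(\ip{u_i}X\geq-\eta^{1/3}\big)+\Prob\big(|R|\geq\eta^{1/3}\big)\leq\Big(\frac n{n+1}\Big)^n+2\eta^{1/3}.
\]
This proves the first item of Theorem~\ref{t:optimal}.\qed

\subsection{Optimality: the exponent $3/2$}
We construct a measure that has a skewed marginal in every $m$-dimensional subspace.

\begin{lem}\label{l:skew}
Suppose $n\to\infty$ and $m/n\to\alpha\in(0,\frac12]$. For large $n$, there is a centered log-concave vector $X$ in $\R^n$ such that every $m$-dimensional subspace contains some $\theta\neq0$ with
\[
\frac{\E\ip\theta X^3}{(\E\ip\theta X^2)^{3/2}}\geq c\Big(\frac\alpha{\log(1/\alpha)}\Big)^{3/2}.
\]
\end{lem}
\begin{proof}
Let $L=C_2\log(1/\alpha)\geq16$, with $C_2$ to be chosen. Set $N=\lceil Ln\rceil$, $\ell=\lfloor m/3\rfloor$ and $\eta=\frac1{200}$. Let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\R^n$, and consider the cubic form $\mathcal C(\theta)=\sum_j\ip{g_j}\theta^3$. By (G4), with probability tending to one,
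\begin{equation}\label{eq:frame}
\frac N4|\theta|^2\leq\sum_j\ip{g_j}\theta^2\leq4N|\theta|^2\qquad\text{for all }\theta\in\R^n .
\end{equation}
We first show that, for a fixed linear isometry $U:\R^{3\ell}\to\R^n$ and large $n$,
\begin{equation}\label{eq:fixedU}
\Prob\Big(\max_{|y|=1}|\mathcal C(Uy)|\leq\eta\,\ell^{3/2}\Big)\leq e^{-c\ell N}.
\end{equation}

Write $U^*g_j=(a_j,b_j,c_j)$, with independent standard Gaussian components in $\R^\ell$. Let $z_j=a_j\otimes b_j$, and let $\Pi_i$ be the orthogonal projection onto the span of $z_1,\dots,z_{i-1}$. Call the index $i$ \emph{good} if
\[
|a_i|,|b_i|\in[0.9\sqrt\ell,1.1\sqrt\ell]\qquad\text{and}\qquad|\Pi_iz_i|\leq\ell/2 .
\]
Condition on the vectors with smaller indices. The function $s(a)=\|\Pi_i(a\otimes\cdot)\|_\HS$ is $\sqrt\ell$-Lipschitz, and $\E s(a_i)^2\leq N\leq\ell^2/100$ for large $n$. Given $a_i$, the function $b\mapsto|\Pi_i(a_i\otimes b)|$ is $|a_i|$-Lipschitz, and its Gaussian mean is at most $s(a_i)$. Gaussian concentration, first in $a_i$ and then in $b_i$, shows that $i$ is good with conditional probability at least $1-e^{-c\ell}$. Hence, outside an event of probability $2^Ne^{-c\ell N/2}$, the set $\mathcal I$ of good indices has at least $N/2$ elements.

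Now, fix all the $a_j$ and $b_j$, with $|\mathcal I|\geq N/2$, and fix the $c_j$ with $j\notin\mathcal I$. Let $B_{ij}=\ip{z_i}{z_j}$. For good $i$, the squared distance from $z_i$ to the span of its predecessors is at least $(0.81^2-0.25)\ell^2\geq\ell^2/4$. Therefore, $\det(B_{ij})_{i,j\in\mathcal I}\geq(\ell^2/4)^{|\mathcal I|}$. It follows that the Gaussian vector $(\sum_jB_{ij}c_j)_{i\in\mathcal I}$ in $\R^{\ell|\mathcal I|}$ has density at most $(\sqrt{2\pi}\,\ell^2/4)^{-\ell|\mathcal I|}$.

By polarization, the symmetric trilinear form associated with $\mathcal C\circ U$ has norm at most $\frac92\max_{|y|=1}|\mathcal C(Uy)|$. Evaluate it at $(a_i,0,0)$, $(0,b_i,0)$ and $(0,0,w)$, with $|w|=1$. On the event in \eqref{eq:fixedU}, this gives
\[
\Big|\sum_jB_{ij}c_j\Big|\leq6\eta\,\ell^{5/2}\qquad\text{for every }i\in\mathcal I .
\]
A ball of radius $R$ in $\R^\ell$ has volume at most $(R\sqrt{2\pi e/\ell})^\ell$. So, the conditional probability of that event is at most $(24\sqrt e\,\eta)^{\ell|\mathcal I|}\leq e^{-\ell N/2}$. This proves \eqref{eq:fixedU}.

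Under \eqref{eq:frame}, the form $\mathcal C$ is $24N^{3/2}$-Lipschitz on the unit ball. Let $\rho=\frac\eta{48}(\ell/N)^{3/2}$, and take a $\rho$-net of the isometries $U$ in the operator norm. It can be chosen with at most $(3/\rho)^{3\ell n}\leq e^{C\ell n\log(L/\alpha)}$ elements. If $C_2$ is large enough, this number is at most $e^{c\ell N/2}$, with $c$ as in \eqref{eq:fixedU}. By a union bound and the oddness of $\mathcal C$, we may thus fix $g_1,\dots,g_N$ satisfying \eqref{eq:frame}, such that every $m$-dimensional subspace contains a unit vector $\theta$ with $\mathcal C(\theta)\geq\frac\eta2\ell^{3/2}$.

Finally, let $X=N^{-1/2}\sum_j(\mathcal E_j-1)g_j$, where the $\mathcal E_j$ are independent standard exponential variables. This vector is centered and log-concave. For unit $\theta$, it satisfies $\E\ip\theta X^2\leq4$ and $\E\ip\theta X^3=2N^{-3/2}\mathcal C(\theta)$. Since $\ell/N\to\alpha/(3L)$, the lemma follows.
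\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{t:optimal}]
Let $D=\liminf\Delta(n,m)$, and pass to a subsequence along which this is a limit. The vector $X$ from Lemma~\ref{l:skew} has a flat of codimension $m$ with depth at least $\frac12-D-o(1)$, which exceeds $\frac14$ for large $n$. Project along this flat and normalize. We obtain an isotropic log-concave vector $X'$ in $\R^m$ and a point $z$ such that
\begin{equation}\label{eq:balanced}
\Big|\Prob(\ip\theta{X'-z}\geq0)-\frac12\Big|\leq D+o(1)\qquad\text{for all }\theta\neq0 .
\end{equation}
By Chebyshev's inequality, $|z|\leq2$. By Lemma~\ref{l:skew}, some unit vector $v$ satisfies
\[
\E\ip v{X'}^3\geq\kappa:=c\Big(\frac\alpha{\log(1/\alpha)}\Big)^{3/2}.
\]

Since $\sigma(\mathcal G(X'))\to1$, we can choose $x\in\mathcal G(X')$ with $\ip xv\to0$ and $\ip xz\to0$. Replace $v$ by its normalized projection onto $x^\perp$, which changes its third moment by $o(1)$. Along a further subsequence, $\ip vz\to b\in[-2,2]$ and $\ip v{X'}\to V$ in law, where $V$ is isotropic and log-concave with $\E V^3\geq\kappa$. Apply \eqref{eq:balanced} to $\theta=x+\beta v$. By Proposition~\ref{p:indep}, the function
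\[
u(\beta)=\E\,\Phi(\beta(V-b))-\frac12
\]
satisfies $|u|\leq D$ on $\R$.

Fix $J>3$. Then, $|u^{(J)}|\leq C_J\E|V-b|^J\leq C_J$. The Landau--Kolmogorov inequality $\|u^{(j)}\|_\infty\leq C_J\|u\|_\infty^{1-j/J}\|u^{(J)}\|_\infty^{j/J}$ therefore gives
\[
|u'(0)|+|u'''(0)|\leq C_JD^{1-3/J}.
\]
On the other hand, $\sqrt{2\pi}\,u'(0)=-b$ and $\sqrt{2\pi}\,u'''(0)=3b+b^3-\E V^3$. As $|b|\leq2$, we conclude that $\kappa\leq C_JD^{1-3/J}$. Taking $J$ large in terms of $\varepsilon$ yields $D\geq c_\varepsilon\alpha^{3/2+\varepsilon}$.
\end{proof}

\end{document}
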